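\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Well-Poised Embeddings by Substitution]{A Short Proof that Rational Complexity-One $T$-Varieties are Well-Poised}
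\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Manon proved that every affine rational complexity-one $T$-variety has an equivariant embedding all of whose tropical initial ideals are prime. We give a short elementary proof, valid in every characteristic. The embedding is obtained directly from normality, and its initial ideals are computed by one linear substitution. The proof needs no polyhedral divisors, no equations for the variety, and no theorem from tropical geometry. It also recovers Ilten and Manon's description of the initial ideals of every semi-canonical embedding.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\KK$ with the trivial valuation. Consider an irreducible variety $X\subset\Aff^n$ with ideal $I_X\subset\KK[\bx]=\KK[x_1,\ldots,x_n]$, and suppose that $X^\circ=X\cap(\KK^*)^n$ is non-empty. Each $w\in\RR^n$ determines an initial ideal $\In_w(I_X)$, which is free of monomials when $w$ lies in the tropical variety $\trop(X^\circ)$; see \S\ref{sec:basics}.

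\begin{defn}[{\cite[Definition 1.1]{IM}}]
We call $X\subset \Aff^n$ \emph{well-poised} when each $w\in\trop(X^\circ)$ gives a prime ideal $\In_w(I_X)$.
\end{defn}

A \emph{complexity-one $T$-variety} is a normal irreducible variety $X$ on which a torus $T$ of dimension $\dim X-1$ acts effectively. Our aim is a simpler proof of the main theorem of Ilten and Manon.

\begin{thm}[{\cite[Theorem 1.2]{IM}}]\label{main}
If $X$ is an affine rational complexity-one $T$-variety, then some equivariant closed embedding $X\hookrightarrow\Aff^n$ is well-poised.
\end{thm}

We also obtain the more precise statement \cite[Theorem 4.9]{IM}, which identifies the initial ideals of all of their \emph{semi-canonical embeddings}; see Corollary \ref{cor:semi}.

The idea is as follows. As coordinates on $X$ we use regular functions of the form $\ell_0^{a_0}\cdots\ell_m^{a_m}\chi^u$, where the $\ell_i$ are linear forms on $\PP^1$ and $\chi^u$ is a character. Any two of the $\ell_i$ span the others. It follows that, for fixed $u$, regularity of such a function amounts to lower bounds on the individual exponents $a_i$. In a linear combination of these functions we can therefore take out the common factor and rewrite the rest in terms of the two forms $\ell_i$ of largest weight, and every resulting term is still regular. This one substitution computes the initial ideal.

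The proof in \cite{IM} begins with the classification of affine $T$-varieties by polyhedral divisors, due to Altmann and Hausen \cite{AH} and, for complexity one in arbitrary characteristic, to Langlois \cite{Lan}. It embeds $X$ in a toric variety \cite[Theorem 2.2]{IM} and builds generators of the ideal from lattice generators of an auxiliary polyhedron \cite[Proposition 3.4]{IM}. It then finds $\trop(X^\circ)$ using the compatibility of tropicalization with monomial maps \cite[Proposition 4.5]{IM}, and compares the generators with those for a degenerate line. Cummings and Manon \cite{CM} extend the result over $\mathbb{C}$ to arrangement varieties. They too start from polyhedral divisors, and they work with a suitable generating set for the ideal of the base.

Here the classification is replaced by a computation of orders of vanishing (Proposition \ref{prop:embed}), and neither generators of the ideal nor the tropical variety have to be found. The only results we use are L\"uroth's theorem, Gordan's lemma, and the regularity of functions without poles on a normal variety. The embedding itself is that of \cite{IM}, where the idea is attributed to Altmann, Hausen, and S\"u\ss{}. Other borrowed ideas are credited where they occur.

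The paper is organized as follows. In \S\ref{sec:embed} we construct the embedding. In \S\ref{sec:initial} we compute its initial ideals, which completes the proof of Theorem \ref{main}. In \S\ref{sec:semi}, which that proof does not need, we translate the result into the language of \cite{IM}.

\section{Monomial Embeddings}\label{sec:embed}
\subsection{Monoids}\label{sec:monoids}
Fix a lattice $M$ and variables $\by=(y_0,\ldots,y_m)$ with $m\geq1$. We consider monomials $y^a\chi^u$ with $a\in\ZZ^{m+1}$ and $u\in M$, and call $u$ the \emph{degree} of such a monomial. Let $\Lambda$ be the group of those with $\sum_i a_i=0$. We write $\KK[\by]_d$ for the space of forms of total degree $d$ in the $y_i$.

\begin{defn}\label{defn:div}
A finitely generated submonoid $S\subset\Lambda$ is \emph{divisorial} if
\begin{enumerate}
\item\label{it:bounds} in each degree $u$ occurring in $S$, membership of $y^a\chi^u\in\Lambda$ in $S$ is defined by a set of inequalities of the form $a_i\geq c$; and
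\item\label{it:two} $S$ has two distinct elements of the same degree.
\end{enumerate}
\end{defn}

The next lemma takes out a common factor. A similar description of graded pieces opens the proof of \cite[Proposition 3.4]{IM}.

\begin{lemma}\label{lemma:factor}
Let $S$ be divisorial. Any finite non-empty set of elements of $S$ of the same degree lies in a space
\[
h\cdot\KK[\by]_d\subset\KK[S],
\]
where $h$ is a monomial. Moreover, $\KK[S]$ contains such a space with $d=1$.
\end{lemma}
\begin{proof}
Let $u$ be the common degree and $b_i$ the least exponent of $y_i$ in the given set. Put $h=y^b\chi^u$ and $d=-\sum_i b_i$. The monomials in $h\cdot\KK[\by]_d$ are the $y^a\chi^u\in\Lambda$ with $a_i\geq b_i$ for all $i$. They include the given ones, and they lie in $S$ by \eqref{it:bounds}. For the two elements in \eqref{it:two} we get $d\geq 1$, so $hy_0^{d-1}\cdot\KK[\by]_1\subset\KK[S]$.
\end{proof}

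A \emph{parametrized line} is a tuple $\ell=(\ell_0,\ldots,\ell_m)$ of non-zero linear forms on $\PP^1$, not all proportional. We write $f(\ell)$ for the result of substituting $\ell_i$ for each $y_i$ in $f$. If $f\in\KK[\Lambda]$, then $f(\ell)$ belongs to the domain $\KK(\PP^1)[M]$.

Given any generators $g_1,\ldots,g_n$ of the monoid $S$, define $\mu:\KK[\bx]\to\KK[S]$ by $\mu(x_k)=g_k$, and set
\[
I_\ell=\{F\in\KK[\bx]\mid \mu(F)(\ell)=0\}.
\]
As the kernel of a map to a domain, $I_\ell$ is prime for every parametrized line $\ell$. It is $M$-graded if we give $x_k$ the degree of $g_k$, and it does not depend on the choice of coordinates on $\PP^1$.

\subsection{$T$-Varieties}\label{sec:tvar}
We use three classical facts.
\begin{itemize}
\item \emph{L\"uroth's theorem} \cite{Igu}: a field between $\KK$ and $\KK(t_1,\ldots,t_r)$ of transcendence degree one over $\KK$ is $\KK$-isomorphic to $\KK(\PP^1)$.
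\item \emph{Gordan's lemma} \cite[Proposition 1.2.17]{CLS}: the points of a lattice on which finitely many given integral linear forms are non-negative form a finitely generated monoid.
\item A non-zero rational function $f$ on a normal affine variety is regular if and only if $\ord_D f\geq0$ for all prime divisors $D$ \cite[Proposition II.6.3A]{Har}.
\end{itemize}

\begin{prop}\label{prop:embed}
Let $X$ be an affine rational complexity-one $T$-variety. Then $X$ has an equivariant closed embedding with ideal $I_\ell$, for some divisorial monoid $S$ and parametrized line $\ell$. This embedding has $X^\circ\neq\emptyset$.
\end{prop}
\begin{proof}
The coordinate ring $R$ of $X$ is graded by characters of $T$. Let $M$ be the lattice generated by the degrees that occur. Since the action is effective, $\rank M=\dim X-1$. For each $u$ in a basis of $M$, choose a non-zero quotient $\chi^u$ of homogeneous elements of $R$ having degree $u$, and extend multiplicatively to all $u\in M$. If $E$ is the field of homogeneous quotients of degree zero, then
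\[
R\subset\bigoplus_{u\in M}E\chi^u=E[M]\subset\KK(X).
\]
Thus $E$ has transcendence degree one, and by L\"uroth's theorem we may identify it with $\KK(\PP^1)$.

Take finitely many non-zero homogeneous generators $f_k\chi^{u_k}$ of $R$. Choose pairwise non-proportional linear forms $\ell_0,\ldots,\ell_m$, with $m\geq1$, whose zeros include all zeros and poles of the $f_k$. Set
\[
S=\{g\in\Lambda\mid g(\ell)\in R\}.
\]
Each $f_k\chi^{u_k}$ is a scalar multiple of some $g(\ell)$ with $g\in S$, so these functions $g(\ell)$ span $R$. They are homogeneous and non-zero. It therefore only remains to show that $S$ is divisorial.

Since $E\neq\KK$, some graded piece of $R$ has dimension at least two, which gives \eqref{it:two}. By normality, $S$ is defined in $\Lambda$ by the inequalities $\ord_D g(\ell)\geq 0$, where $D$ ranges over the prime divisors of $X$. For all but finitely many $D$, the left side vanishes on a basis of $\Lambda$ and hence identically. So $S$ is finitely generated by Gordan's lemma.

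For \eqref{it:bounds}, fix $D$ and let $c$ be the least order along $D$ of the functions $\ell_i/\ell_0$, $0\leq i\leq m$. Any two of these functions span all of them, so at most one has order greater than $c$. Thus for some $j$ and some $e\geq0$, the $j$th has order $c+e$ and the others have order $c$. When $\sum_i a_i=0$, this gives
\begin{equation}\label{eqn:ord}
\ord_D(\ell^a\chi^u)=e\,a_j+\ord_D\chi^u.
\end{equation}
For fixed $u$, the inequality imposed by $D$ is thus either a lower bound on $a_j$ or a condition not involving $a$.
\end{proof}

Formula \eqref{eqn:ord} is an instance of the familiar shape of invariant valuations in complexity one; compare \cite{Tim} and \cite[Proposition 5.1]{IM}.

\begin{ex}\label{ex:surface}
We take the surface $x_1^2+x_2x_3(x_2+x_3)=0$ from \cite[Examples 2.4 and 4.10]{IM}, with degrees $3,2,2$. Put $x_4=-x_2-x_3$, $\chi=x_1/x_2$, and $(\ell_0:\ell_1:\ell_2)=(x_2:x_3:x_4)$. The relevant divisors are the three lines in the plane $x_1=0$, along which $\ell^a\chi^u$ has orders
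\[
(2a_0-u,\ 2a_1+u,\ 2a_2+u).
\]
These orders identify $S$ with the monoid of triples of non-negative integers of equal parity. Its generators $(1,1,1)$, $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ correspond to $x_1,\ldots,x_4$, and $I_\ell=\langle x_1^2-x_2x_3x_4,\ x_2+x_3+x_4\rangle$.
\end{ex}

\section{Initial Ideals}\label{sec:initial}
\subsection{Basics}\label{sec:basics}
For $w\in\RR^n$, the \emph{weight} of $x^\alpha$ is $w\cdot\alpha$. The initial form $\In_w(F)$ of a (Laurent) polynomial is the sum of its terms of least weight, and $\In_w(I)$ is the ideal generated by the initial forms of the elements of $I$. By definition, $w\in\trop(X^\circ)$ when the initial ideal of $I_X\KK[\bx^{\pm1}]$ contains no monomial. In that case $\In_w(I_X)$ contains no monomial either, and this is all we use about $\trop(X^\circ)$.

\subsection{Degenerating the Line}
Since the ideal attached to any parametrized line is prime, Theorem \ref{main} follows from Proposition \ref{prop:embed} and the next result.

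\begin{thm}\label{thm:initial}
Let $S$ be a divisorial monoid with generators $g_1,\ldots,g_n$, and let $\ell$ be a parametrized line. If $\In_w(I_\ell)$ contains no monomial, then
\[
\In_w(I_\ell)=I_{\bar\ell}
\]
for a parametrized line $\bar\ell$.
\end{thm}
\begin{proof}
\emph{Step 1: weights for the $y_i$.}
If $\mu(x^\alpha)=\mu(x^\beta)$, then $x^\alpha-x^\beta\in I_\ell$, so $w\cdot\alpha=w\cdot\beta$ by hypothesis. Hence $g_k\mapsto w_k$ defines a homomorphism to $\RR$ on the group generated by $S$. As $\RR$ is divisible, it extends to a homomorphism $\wt$ on the group of all monomials $y^a\chi^u$, which we also call weight. By construction $\mu$ preserves weights.

To \emph{lift} an element of $\KK[S]$ will mean to replace each of its monomials by a monomial preimage under $\mu$. This does not change the weights of its terms.

\smallskip
\emph{Step 2: the line $\bar\ell$.}
Renumber so that $\ell_0,\ell_1$ are linearly independent and, subject to this, $\wt(y_0)+\wt(y_1)$ is maximal. Use these two forms as coordinates on $\PP^1$, and name the coordinates $y_0,y_1$. Then
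\[
\ell_0=y_0,\qquad \ell_1=y_1,\qquad \ell_i\in\KK y_0+\KK y_1.
\]
If $y_0$ occurs in $\ell_i$, then $\ell_i,\ell_1$ are independent, so $\wt(y_0)\geq\wt(y_i)$. The same holds for $y_1$. Thus all terms of $\ell_i$ have weight at least $\wt(y_i)$. Let $\bar\ell_i$ be the sum of those of weight exactly $\wt(y_i)$.

By Lemma \ref{lemma:factor}, there is a monomial $h$ with $h\cdot(y_i-\ell_i)\in\KK[S]$. A lift of this element lies in $I_\ell$, and its initial form would be a monomial if $\bar\ell_i$ were zero. So every $\bar\ell_i$ is non-zero. Since $\bar\ell_0=y_0$ and $\bar\ell_1=y_1$, the tuple $\bar\ell$ is a parametrized line.

Expanding products shows that if all terms of $P\in\KK[\by]$ have weight $e$, then so do all terms of $P(\bar\ell)$, and
\begin{equation}\label{eqn:sub}
P(\ell)=P(\bar\ell)+(\text{terms of weight}>e)\qquad\text{in }\KK[y_0,y_1].
\end{equation}

\smallskip
\emph{Step 3: $\In_w(I_\ell)\subset I_{\bar\ell}$.}
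Let $0\neq F\in I_\ell$. Its initial form is a sum of initial forms of some of its $M$-graded components, so we may assume that $F$ has a single degree. Apply Lemma \ref{lemma:factor} to the images of its monomials, and write $\mu(F)=hP$ with $P\in\KK[\by]$. Put $e=\wt(\In_w F)-\wt(h)$. All terms of $P$ have weight at least $e$, and $\mu(\In_wF)=hP_e$, where $P_e$ is the part of $P$ of weight $e$ (possibly zero). By \eqref{eqn:sub}, $P_e(\bar\ell)$ is the part of weight $e$ of $P(\ell)=0$. Hence $\In_w(F)\in I_{\bar\ell}$.

\smallskip
\emph{Step 4: $I_{\bar\ell}\subset\In_w(I_\ell)$.}
The substitution $y_i\mapsto\bar\ell_i$ preserves degree and weight, so $I_{\bar\ell}$ is spanned by non-zero polynomials $F$ whose terms all have the same degree and the same weight. For such an $F$, Lemma \ref{lemma:factor} gives
\[
\mu(F)=hP,\qquad P\in\KK[\by]_d,\qquad h\cdot\KK[\by]_d\subset\KK[S].
\]
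The form $P'=P(\ell)\in\KK[y_0,y_1]$ again belongs to $\KK[\by]_d$. So $hP'$ lies in $\KK[S]$ and has a lift $G$. Substituting $\ell$ fixes $y_0$ and $y_1$, so $P'(\ell)=P'=P(\ell)$, that is, $F-G\in I_\ell$. Since $P(\bar\ell)=0$, equation \eqref{eqn:sub} shows that every term of $G$ has larger weight than $F$. Therefore $F=\In_w(F-G)\in\In_w(I_\ell)$.
\end{proof}

Choosing a basis of extremal weight, as in Step 2, is standard for tropical linear spaces \cite{AK}. Step 4 is in the spirit of the lifting of relations for canonical subalgebra bases and Khovanskii bases (\cite[Chapter 11]{Stu}, \cite{KM}), with one substitution in place of the subduction algorithm.

\begin{ex}
In Example \ref{ex:surface}, take $w=(1,2,0,0)$. We may give $y_0,y_1,y_2,\chi$ the weights $2,0,0,-1$. Then $\ell=(y_0,y_1,-y_0-y_1)$ degenerates to $\bar\ell=(y_0,y_1,-y_1)$, and
\[
\In_w(I_\ell)=I_{\bar\ell}=\langle x_1^2-x_2x_3x_4,\ x_3+x_4\rangle.
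\]
\end{ex}

\begin{rem}
Theorem \ref{thm:initial} holds with the same proof for non-zero linear forms $\ell_i$ in any number of variables: in Step 2, choose among them a basis of their span of maximal total weight. This is the setting of the arrangement varieties in \cite{CM}.
\end{rem}

\section{Connections to Semi-Canonical Embeddings}\label{sec:semi}
We recall the definitions of \cite[\S2.2, \S4.2]{IM}. Let $N$ be the lattice dual to $M$ and $\sigma\subset N_\QQ$ a pointed polyhedral cone. Let each of $\Delta_0,\ldots,\Delta_m$ be empty or a polyhedron with tailcone $\sigma$, and assume $\sum_i\Delta_i\subsetneq\sigma$. For $u\in\sigma^\vee$ put $\Delta_i(u)=\min_{v\in\Delta_i}\langle v,u\rangle$, read as $\infty$ if $\Delta_i=\emptyset$. A line $L\subset\PP^m$ meeting the torus cuts the coordinate hyperplanes in points $Q_0,\ldots,Q_m$, which need not be distinct. It defines $X(L)=\spec A(L)$, where
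\[
A(L)=\bigoplus_{u\in\sigma^\vee\cap M}H^0\Big(L,\mathcal{O}\big(\textstyle\sum_i\lfloor\Delta_i(u)\rfloor Q_i\big)\Big)\chi^u
\]
and an infinite coefficient allows poles of any order. The coordinates on $X(L)$ are the restrictions to $L$ of any finite generating set of the monoid
\[
S=\{y^a\chi^u\in\Lambda\mid u\in\sigma^\vee,\ a_i\geq-\Delta_i(u)\text{ for all }i\},
\]
and $J(L)\subset\KK[\bx]$ is the ideal of relations among them. The semi-canonical embeddings are those for which the $Q_i$ are distinct. Finally, a point $w\in\trop(X(L)^\circ)$ gives weights to the $y_i/y_0$ as in Step 1. The variety $L_w\subset\PP^m$ is the closure of $V(\In_wI(L))$, where $I(L)$ is the ideal of $L$ in the torus of $\PP^m$.

\begin{cor}[{\cite[Theorem 4.9]{IM}}]\label{cor:semi}
The above coordinates give a closed embedding of $X(L)$. For each $w\in\trop(X(L)^\circ)$, the variety $L_w$ is a line meeting the torus, and $\In_wJ(L)=J(L_w)$. Hence the embedding is well-poised.
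\end{cor}
\begin{proof}
Let $\ell$ parametrize $L$, so that $J(L)=I_\ell$. Clearly $g(\ell)\in A(L)$ for $g\in S$. Conversely, given $0\neq f\chi^u\in A(L)$, choose integers $b_i\geq-\Delta_i(u)$ with $\divi f\geq\sum_i b_iQ_i$. Then $f$ is $\ell^b$ times a binary form, and every binary form is a form in the $\ell_i$. So the $g(\ell)$ span $A(L)$, and we have a closed embedding.

Next, $S$ is divisorial. Condition \eqref{it:bounds} of Definition \ref{defn:div} is evident. Let $e_1,\ldots,e_m$ be the standard basis of $\QQ^m$ and $e_0=-\sum_{i>0}e_i$. After dropping $a_0$, the monoid $S$ consists of the lattice points of $C^\vee$, where $C$ is the polyhedral cone generated by $\sigma\times0$ and the $\Delta_i\times e_i$. If $C$ contained a line, then $0$ would lie in $\sum_i\Delta_i$, forcing $\sigma\subset\sum_i\Delta_i$. So $C^\vee$ is full-dimensional, which gives condition \eqref{it:two}. Gordan's lemma gives finite generation.

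By Theorem \ref{thm:initial}, it remains to see that $\bar\ell$ parametrizes $L_w$. With the numbering of Step 2, $\In_wI(L)$ contains the initial forms $(y_i-\bar\ell_i)/y_0$ of the $(y_i-\ell_i)/y_0$ for $i\geq2$. These generate the ideal, in the torus, of the line parametrized by $\bar\ell$. Conversely, clearing denominators and applying \eqref{eqn:sub} shows that the initial form of any element of $I(L)$ vanishes on that line.
\end{proof}

When the $Q_i$ are distinct, $S$ equals $\{g\in\Lambda\mid g(\ell)\in A(L)\}$, the monoid used in Proposition \ref{prop:embed}.

\begin{rem}
Lemma \ref{lemma:factor} also gives the Khovanskii basis theorem \cite[Theorem 1.3]{IM}. Let $\fv$ be a full rank $\KK$-valuation on the coordinate ring of a semi-canonically embedded $X$. Assume that $\fv$ is homogeneous, so that each value is attained on a homogeneous element. Full rank forces $\fv$ to be non-trivial on $\KK(\PP^1)$, so some ratio of two linear forms has non-zero value. Adding points $Q_i$ with $\Delta_i=\sigma$ does not change $X$, so we may assume $\fv(\ell_0/\ell_1)\neq0$. By the lemma, a non-zero homogeneous regular function is a linear combination of the functions $h(\ell)\,\ell_0^{\,i}\ell_1^{\,d-i}$, $0\leq i\leq d$, for some $h$ and $d$, and these are monomials in the coordinates. Their values are distinct, so the value of the function is one of them. Hence the values of the coordinates generate the value semigroup.
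\end{rem}

\end{document}
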